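\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\numberwithin{equation}{section}

\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Mcal{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\Ocal{\mathcal{O}}
\def\Pcal{\mathcal{P}}
\def\Rcal{\mathcal{R}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Hyperbolic angles from Heegner points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherubini and Fazzari showed that, around a Heegner point of class number one,
the lattice points on almost every non-empty hyperbolic circle are
equidistributed in angle. We give a short proof of their theorem, with the same
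discrepancy bound and the same sharp estimate for the number of circles.
We sieve the lattice points rather than the radii. One application of the
fundamental lemma then yields all the mean values that are needed, and the nine
fields are treated without distinction of cases.
\end{abstract}
\maketitle

\section{Introduction}

An orbit of the modular group is well distributed in large hyperbolic discs,
as is known from spectral theory. On a single circle the situation is governed
by arithmetic: most circles are empty, and a typical non-empty one carries few
points. In this note we use the count in discs to study such circles.

Let $\HH$ be the upper half-plane, with hyperbolic distance $\rho$, and let
$\Gamma=\PSL(2,\ZZ)$. Fix an imaginary quadratic field $K$ of class number one
and discriminant $-q$, so that
\[
q\in\{3,4,7,8,11,19,43,67,163\}.
\]
Its ring of integers is $\Ocal_K=\ZZ+\ZZ z_q$, where the Heegner point $z_q$ is
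$i\sqrt q/2$ for even $q$ and $(1+i\sqrt q)/2$ for odd $q$.
Following \cite{CF}, we put
$\Rcal(\gamma)=\frac q2\cosh\rho(z_q,\gamma z_q)$ and
\[
\Ncal_{z_q}(x)=\{\Rcal(\gamma):\gamma\in\Gamma,\ \Rcal(\gamma)\le x\},
\qquad
\Gamma_{z_q,n}=\{\gamma\in\Gamma:\Rcal(\gamma)=n\}.
\]
When $\gamma z_q\ne z_q$, let $\theta(\gamma)\in S^1=\RR/2\pi\ZZ$ be the
direction, measured from the horizontal, in which the geodesic to $\gamma z_q$
leaves $z_q$. The discrepancy of these angles over arcs $I$ is
\[
D_n=\sup_{I\subseteq S^1}\left|
\frac{|\{\gamma\in\Gamma_{z_q,n}:\theta(\gamma)\in I\}|}{|\Gamma_{z_q,n}|}
-\frac{|I|}{2\pi}\right|.
\]
Throughout, $x$ is large and implied constants may depend on $q$.
We prove the following theorem of Cherubini and Fazzari \cite[Theorem 1.1]{CF}.

\begin{theorem}\label{thm:main}
We have $|\Ncal_{z_q}(x)|\asymp x/\log x$. For $n\in\Ncal_{z_q}(x)$ outside a
set of size $o(|\Ncal_{z_q}(x)|)$,
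\[
|\Gamma_{z_q,n}|=(\log n)^{\log 2+o(1)}
\qquad\text{and}\qquad
D_n\ll|\Gamma_{z_q,n}|^{-C+o(1)},
\]
where $C=\log(\pi/2)/\log2$.
\end{theorem}

The case $q=4$ is due to Chatzakos, Kurlberg, Lester and Wigman \cite{CKLW}.
The Euclidean prototype is due to K\'atai and K\"ornyei \cite{KK} and to
Erd\H os and Hall \cite{EH}, and was extended to other fields by Dias \cite{Dias}.

The proofs in \cite{CKLW,CF} have three parts. First, the angles are identified
exactly with those of algebraic integers of given norm subject to a congruence,
and the Weyl sums are expressed through multiplicative functions. This takes a
case analysis at the ramified prime. Second, the number of radii is bounded from
below. For this \cite{CKLW} quotes Hooley \cite{Hooley}, while \cite{CF} follows
Indlekofer \cite{Ind}, using the linear sieve just above its sifting limit and a
second sieve to remove pairs of large inert primes. Third, the upper bounds are
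drawn from the theorem of Nair and Tenenbaum \cite{NT}.

We replace the first part by a symmetry: conjugating a prime factor of an
algebraic integer does not change its residue modulo $\sqrt{-q}$.
The radii have the form $n=m+q/2$ with $m\ge0$ an integer
(Lemma \ref{lem:coord}), and we set
\[
G_m=\{\gamma\in\SL(2,\ZZ):\Rcal(\gamma)=m+q/2\},
\]
a double cover of $\Gamma_{z_q,n}$. For a prime $p$ that splits in $K$, let
$c_k(p)$ be the average of $|\cos(k\arg\varpi)|$ over all $\varpi\in\Ocal_K$ of
norm $p$.

\begin{proposition}\label{prop:circle}
Let $m\ge1$ with $G_m\ne\emptyset$, and let $P$ be a set of split primes, each
dividing $m(m+q)$ exactly once. Then
\begin{equation}\label{eq:size}
2^{|P|}\le|G_m|\le36\prod_{\substack{p^a\|m(m+q)\\ p\ \mathrm{split}}}(a+1),
\end{equation}
and for every integer $k$,
\begin{equation}\label{eq:weyl}
\frac1{|G_m|}\Bigl|\sum_{\gamma\in G_m}e^{ik\theta(\gamma)}\Bigr|
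\le\prod_{p\in P}c_k(p).
\end{equation}
\end{proposition}

The second and third parts are replaced by a single sieve estimate. Let $\Pcal$
be the set of split primes below $x^\sigma$, where $\sigma\in(0,1)$ is a
constant chosen in Section \ref{S3}, and write
\[
\Pcal(m)=\{p\in\Pcal:\ p\,\|\,m(m+q)\},\qquad
\omega(m)=|\Pcal(m)|,\qquad
\nu(m)=\frac{|G_m|}{2^{\omega(m)}}.
\]

\begin{theorem}\label{thm:sieve}
Uniformly for real numbers $t_p\in[0,2]$, $p\in\Pcal$, we have
\begin{equation}\label{eq:upper}
\sum_{1\le m\le x}\nu(m)\prod_{p\in\Pcal(m)}t_p
\asymp\frac{x}{\log x}\exp\Bigl(2\sum_{p\in\Pcal}\frac{t_p-1}{p}\Bigr).
\end{equation}
Moreover, if $\flat$ restricts to those $m$ with $p^2\nmid m(m+q)$ for all
$p\in\Pcal$, then
\begin{equation}\label{eq:lower}
\sideset{}{^\flat}\sum_{1\le m\le x}\nu(m)\asymp\frac{x}{\log x}.
\end{equation}
\end{theorem}

The proof is short because \eqref{eq:upper} is a sum over lattice points with
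weights $t_p/2\in[0,1]$, and this is an ordinary sifting problem. The range
$t_p\le2$ covers everything needed for Theorem \ref{thm:main}, since $\pi/2<2$.
Inert primes need no sifting at all, as empty circles have weight zero from the
start. We therefore sift only up to a small power of $x$, where the fundamental
lemma suffices. The one additional input, compared with \cite{CF}, is the
classical count of lattice points in a disc for congruence subgroups, with any
power saving. We do not reprove the exact formula for $|\Gamma_{z_q,n}|$ or the
result on general shifts in \cite{CF}, as neither is needed.

Several ideas here have earlier sources. Damping a representation function by
sieve weights, in order to bound its support from below, is Hooley's idea
\cite{Hooley}. Sifting on a group is the affine sieve of \cite{BGS,NS}, and the
radii of the orbit of $i$ are sifted in \cite{FI09,Sed}. General two-sided bounds
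for multiplicative functions along well-distributed sequences appear in
\cite{CKPS}, though we do not use them. The last step, with the weight
$(\pi/2)^{\omega}$, is that of \cite{EH}, as adapted in \cite{CKLW,CF}.

Sections \ref{S2}, \ref{S3} and \ref{S4} contain the proofs of
Proposition \ref{prop:circle}, Theorem \ref{thm:sieve} and
Theorem \ref{thm:main}, in this order.

\section{Geometric considerations}\label{S2}

Write $z=z_q$, $\delta=z-\bar z=i\sqrt q$ and $N\xi=|\xi|^2$. To a real matrix
$\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$ we attach
\[
u=az+b,\qquad v=cz+d,\qquad \alpha=u-\bar zv,\qquad \beta=u-zv.
\]
The pair $(\alpha,\beta)$ appears, written in coordinates, in \cite[\S2.1]{CF},
and for $q=4$ in \cite{FI09}.

\begin{lemma}\label{lem:coord}
The map $\gamma\mapsto(\alpha,\beta)$ is an $\RR$-linear bijection
$M_2(\RR)\to\CC^2$. It takes $M_2(\ZZ)$ onto the set of pairs in $\Ocal_K^2$
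with $\alpha\equiv\beta\pmod\delta$, and
\begin{equation}\label{eq:det}
N\alpha-N\beta=q\det\gamma.
\end{equation}
If $\det\gamma=1$, then $\Rcal(\gamma)=N\beta+q/2$ and, when $\beta\neq0$,
$\theta(\gamma)=\arg(i\beta/\alpha)$.
\end{lemma}

\begin{proof}
The map $\gamma\mapsto(u,v)$ identifies $M_2(\RR)$ with $\CC^2$ and $M_2(\ZZ)$
with $\Ocal_K^2$. The inversion formulae $v=(\alpha-\beta)/\delta$ and
$u=\beta+zv$ give the first two claims. Next,
\[
N\alpha-N\beta=-2\Re(u\bar v\delta)=2\sqrt q\,\Im(u\bar v)=q\det\gamma.
\]
If $\det\gamma=1$, then $\gamma z-z=\beta/v$ and $\Im(\gamma z)=\Im(z)/Nv$, so
\[
\cosh\rho(z,\gamma z)=1+\frac{|\gamma z-z|^2}{2\Im(z)\Im(\gamma z)}
=1+\frac{2N\beta}{q}.
\]
Finally, $f(w)=i(w-z)/(w-\bar z)$ maps $\HH$ to the unit disc and geodesics
through $z$ to diameters. Since $f'(z)>0$, we get
$\theta(\gamma)=\arg f(\gamma z)=\arg(i\beta/\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:circle}]
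Lemma \ref{lem:coord} identifies $G_m$ with the set of
$(\alpha,\beta)\in\Ocal_K^2$ such that
\begin{equation}\label{eq:pairs}
N\alpha=m+q,\qquad N\beta=m,\qquad \alpha\equiv\beta\pmod\delta.
\end{equation}
There are at most six units, so at most $6\prod(a+1)$ elements have norm $l$,
the product being over $p^a\|l$ with $p$ split. No split prime divides both $m$
and $m+q$, and the upper bound in \eqref{eq:size} follows.

For each $p\in P$ choose $\varpi_p$ of norm $p$ with
$|\cos(k\arg\varpi_p)|\le c_k(p)$. Every solution of \eqref{eq:pairs} can be
written in exactly one way as
\[
\alpha=\alpha_0\prod_{p\in P,\ p\mid m+q}\varpi_p^*,\qquad
\beta=\beta_0\prod_{p\in P,\ p\mid m}\varpi_p^*,
\]
with $\alpha_0,\beta_0\in\Ocal_K$ and
$\varpi_p^*\in\{\varpi_p,\overline{\varpi_p}\}$.
Since $z\equiv\bar z\pmod\delta$, each element of $\Ocal_K$ is congruent to its
conjugate. Hence \eqref{eq:pairs} remains true if we keep $(\alpha_0,\beta_0)$
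and change the choices $\varpi_p^*$ at will. This partitions $G_m$ into classes
of size $2^{|P|}$, which gives the lower bound in \eqref{eq:size}. The angles in
one class are
\[
\arg(i\beta_0/\alpha_0)+\sum_{p\in P}\pm\arg\varpi_p,
\]
with all choices of signs. The average of $e^{ik\theta}$ over the class thus has
modulus $\prod_{p\in P}|\cos(k\arg\varpi_p)|$, and \eqref{eq:weyl} follows.
\end{proof}

\section{Sifting lattice points: Proof of Theorem \ref{thm:sieve}}\label{S3}

Write $m(\gamma)=N\beta$ and $M(\gamma)=m(\gamma)(m(\gamma)+q)$. These are
polynomials with integer coefficients in the entries of $\gamma$. Let $G(x)$ be
the union of the sets $G_m$ with $1\le m\le x$. We need two standard results and
a local computation.

\begin{lemma}\label{lem:count}
There are constants $\kappa>0$ and $\eta\in(0,1)$ such that, uniformly in
$\ell\ge1$ and $\xi\in\SL(2,\ZZ/\ell\ZZ)$,
\[
|\{\gamma\in G(x):\gamma\equiv\xi\bmod\ell\}|
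=\frac{\kappa x}{|\SL(2,\ZZ/\ell\ZZ)|}+O(x^{1-\eta}).
\]
\end{lemma}

\begin{proof}
This is the hyperbolic circle problem for the principal congruence subgroups
$\Gamma(\ell)$, with uniformity coming from Selberg's eigenvalue bound $3/16$.
We quote it from \cite[Theorem 3.2]{NS}. Given a norm on $M_2(\RR)$, let $v(T)$
be the suitably normalised Haar measure of $\{g\in\SL(2,\RR):\|g\|\le T\}$. That
theorem says that each coset of $\Gamma(\ell)$ in $\SL(2,\ZZ)$ has
\[
v(T)\bigl([\SL(2,\ZZ):\Gamma(\ell)]^{-1}+O(T^{-2\eta})\bigr)
\]
elements of norm at most $T$, with $\eta>0$ and the implied constant independent
of $\ell$ and of the coset. Take $\|g\|^2=N\alpha+N\beta$ and $T^2=2x+q$. By
Lemma \ref{lem:coord}, the condition $\|g\|\le T$ means $N\beta\le x$, that is,
$gz$ lies in the disc about $z$ of hyperbolic area $4\pi x/q$. So
$v(T)=\kappa x$. The cosets correspond to the elements of
$\SL(2,\ZZ/\ell\ZZ)$, and the $O(1)$ matrices with $\beta=0$ go into the error
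term.
\end{proof}

The next statement is the fundamental lemma of the sieve in dimension four; see
\cite[Lemma 6.8]{FI10} or \cite[Lemma 6.3]{IK}.

\begin{lemma}\label{lem:fund}
There is an absolute constant $s\ge1$ with the following property. Let $y\ge2$,
let $\Pi$ be a product of distinct primes below $y$, and let $g$ be
multiplicative with $0\le g(p)\le\min(4/p,5/6)$ for $p\mid\Pi$. Put
$V=\prod_{p\mid\Pi}(1-g(p))$. Then there are $\lambda_d^\pm\in[-1,1]$, supported
on the divisors $d\le y^s$ of $\Pi$, such that
\begin{gather}
\sum_{d\mid e}\lambda_d^-\le\mathbf 1_{e=1}\le\sum_{d\mid e}\lambda_d^+
\qquad\text{for all } e\mid\Pi,\label{eq:vertex}\\
\sum_d\lambda_d^-g(d)\ge\tfrac12V,\qquad
\sum_d\lambda_d^+g(d)\le2V.\label{eq:mainterms}
\end{gather}
\end{lemma}

Observe that \eqref{eq:vertex} implies, for all real numbers $u_p\in[0,1]$,
\begin{equation}\label{eq:cube}
\sum_d\lambda_d^-\prod_{p\mid d}u_p\le\prod_{p\mid\Pi}(1-u_p)
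\le\sum_d\lambda_d^+\prod_{p\mid d}u_p.
\end{equation}
Indeed, the three expressions are affine in each $u_p$, so it is enough to take
$u_p\in\{0,1\}$. This case is \eqref{eq:vertex} with $e=\prod_{u_p=1}p$.

\begin{lemma}\label{lem:local}
Let $p$ be a split prime. The proportions of $\gamma\in\SL(2,\ZZ/p^2\ZZ)$ with
$p\,\|\,M(\gamma)$ and with $p^2\mid M(\gamma)$ are, respectively,
\[
A_p=\frac{4(p-1)^2}{p^2(p+1)}\qquad\text{and}\qquad
B_p=\frac{2(3p-2)}{p^2(p+1)}.
\]
\end{lemma}

\begin{proof}
We have $\Ocal_K/p^2\Ocal_K\cong(\ZZ/p^2\ZZ)^2$, the norm being the product of
the two coordinates, and $\delta$ is a unit in this ring. By
Lemma \ref{lem:coord}, the $p^4(p^2-1)$ elements of $\SL(2,\ZZ/p^2\ZZ)$ therefore
correspond to the solutions of
\[
\alpha_1\alpha_2-\beta_1\beta_2\equiv q\pmod{p^2},
\]
and $M\equiv\alpha_1\alpha_2\beta_1\beta_2$. At most one of $\alpha_1\alpha_2$
and $\beta_1\beta_2$ is divisible by $p$. There are $2p(p-1)^2$ pairs with
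$p\,\|\,\beta_1\beta_2$ and $3p^2-2p$ pairs with $p^2\mid\beta_1\beta_2$. Each
extends to $p(p-1)$ solutions, since $\alpha_1\alpha_2$ is then a prescribed
unit. The same count holds with $\alpha$ and $\beta$ exchanged, and the formulae
follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Take $\sigma=\eta/(8s)$, $y=x^\sigma$ and $\Pi=\prod_{p\in\Pcal}p$. For
$p\in\Pcal$ define
\[
u_p(\gamma)=
\begin{cases}
0&\text{if }p\nmid M(\gamma),\\
1-t_p/2&\text{if }p\,\|\,M(\gamma),\\
\tau&\text{if }p^2\mid M(\gamma),
\end{cases}
\]
where $\tau=0$ for \eqref{eq:upper}, while $\tau=1$ and all $t_p=1$ for
\eqref{eq:lower}. Either way, the sum to be estimated is
\[
S=\sum_{\gamma\in G(x)}\ \prod_{p\in\Pcal}(1-u_p(\gamma)).
\]
The function $u_p$ depends only on $\gamma$ modulo $p^2$, and its mean on
$\SL(2,\ZZ/p^2\ZZ)$ is
\[
g(p)=\Bigl(1-\frac{t_p}2\Bigr)A_p+\tau B_p=\frac{4-2t_p}{p}+O(p^{-2}).
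\]
We have $0\le g(p)\le A_p+B_p\le4/p$. Also $g(p)\le5/6$, because
$(A_2,B_2)=(\frac13,\frac23)$ and $A_3+B_3=\frac56$. So Lemma \ref{lem:fund}
applies to the multiplicative extension of $g$.

For $d\mid\Pi$, the group $\SL(2,\ZZ/d^2\ZZ)$ is the product of the groups
$\SL(2,\ZZ/p^2\ZZ)$ with $p\mid d$, and it has at most $d^6$ elements. Hence
Lemma \ref{lem:count} gives
\[
\sum_{\gamma\in G(x)}\ \prod_{p\mid d}u_p(\gamma)=\kappa x\,g(d)+O(d^6x^{1-\eta}).
\]
Now sum \eqref{eq:cube} over $\gamma\in G(x)$. Only $d\le x^{\eta/8}$ occur, so
\eqref{eq:mainterms} yields
\[
\tfrac12\kappa xV+O(x^{1-\eta/8})\le S\le2\kappa xV+O(x^{1-\eta/8}).
\]
By Mertens' theorem in arithmetic progressions,
\begin{equation}\label{eq:mertens}
\sum_{p\in\Pcal}\frac2p=\log\log x+O(1),
\end{equation}
and so
\[
V\asymp\exp\Bigl(-\sum_{p\in\Pcal}\frac{4-2t_p}p\Bigr)
\asymp\frac1{\log x}\exp\Bigl(2\sum_{p\in\Pcal}\frac{t_p-1}p\Bigr).
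\]
In particular $V\gg(\log x)^{-2}$. The error terms are negligible and
$S\asymp xV$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{S4}

From here on we write $L=\log x$.

\subsection{A preliminary result}

We use the prime number theorem in sectors of Kubilius \cite{Kub}, in the form
recorded in \cite[Theorem 1]{Dias}. There is $c>0$ such that, uniformly in arcs
$I$, the number of prime elements of $\Ocal_K$ with norm at most $t$ and argument
in $I$ is
\begin{equation}\label{eq:kub}
|\Ocal_K^\times|\,\frac{|I|}{2\pi}\int_2^t\frac{dr}{\log r}
+O\bigl(te^{-c\sqrt{\log t}}\bigr).
\end{equation}
The following consequence is derived as in \cite{EH,Dias}.

\begin{lemma}\label{lem:cos}
Uniformly for integers $1\le k\le L$,
\[
\sum_{p\in\Pcal}\frac{\frac\pi2c_k(p)-1}{p}\ll\log\log L.
\]
\end{lemma}

\begin{proof}
The function $\frac\pi2|\cos k\phi|-1$ has mean zero and total variation $O(k)$
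on $S^1$. Sum it over the arguments of the prime elements of norm at most $t$.
Each split prime lies below $2|\Ocal_K^\times|$ prime elements, and the remaining
ones number $O(\sqrt t)$. So \eqref{eq:kub} and integration by parts in $\phi$
give
\[
\sum_{p\le t,\ p\ \mathrm{split}}\Bigl(\frac\pi2c_k(p)-1\Bigr)
\ll kte^{-c\sqrt{\log t}}.
\]
Put $t_0=\exp((\log L)^3)$. By partial summation, the primes $p>t_0$ contribute
$\ll L\exp(-\frac c2(\log L)^{3/2})\ll1$ to the sum in the lemma. The others
contribute $\ll\sum_{p\le t_0}1/p\ll\log\log L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Mcal=\{1\le m\le x:G_m\ne\emptyset\}$. Up to $O(1)$ elements,
$m\mapsto n=m+q/2$ identifies $\Mcal$ with $\Ncal_{z_q}(x)$. We apply
Proposition \ref{prop:circle} with $P=\Pcal(m)$. In particular,
$\nu(m)\ge1$ for all $m\in\Mcal$.

\emph{The number of radii.}
Taking all $t_p=1$ in \eqref{eq:upper} gives
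\begin{equation}\label{eq:nu}
|\Mcal|\le\sum_{m\in\Mcal}\nu(m)\ll x/L.
\end{equation}
In the other direction, $m(m+q)$ has $O(1)$ prime factors $p\ge x^\sigma$,
counted with multiplicity. So \eqref{eq:size} shows that $\nu(m)\ll1$ for every
$m$ in the sum \eqref{eq:lower}. As $\nu(m)=0$ off $\Mcal$, we obtain
$|\Mcal|\gg x/L$.

\emph{The number of points.}
Fix $\epsilon\in(0,1/2)$. By \eqref{eq:upper} with all $t_p=e^{\pm\epsilon}$, and
by \eqref{eq:mertens}, the number of $m\in\Mcal$ with
$\pm(\omega(m)-\log L)>\epsilon\log L$ is at most
\[
L^{\mp\epsilon-\epsilon^2}\sum_{m\in\Mcal}e^{\pm\epsilon\omega(m)}
\ll\frac xL\,L^{e^{\pm\epsilon}-1\mp\epsilon-\epsilon^2}
\le\frac xL\,L^{-\epsilon^2/3}.
\]
Together with \eqref{eq:nu}, this shows that all but $o(x/L)$ elements of $\Mcal$
satisfy
\begin{equation}\label{eq:typical}
|\omega(m)-\log L|\le\epsilon\log L,\qquad 1\le\nu(m)\le L^\epsilon,\qquad
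m\ge\sqrt x.
\end{equation}
For these we have $\log n\asymp L$ and
\begin{equation}\label{eq:points}
|\Gamma_{z_q,n}|=\tfrac12\nu(m)2^{\omega(m)}=L^{\log2+O(\epsilon)}.
\end{equation}

\emph{The discrepancy.}
The Erd\H os--Tur\'an inequality \cite[Corollary 1.1]{Mont} states that
\[
D_n\ll\frac1L+\sum_{1\le k\le L}\frac1{k\,|G_m|}
\Bigl|\sum_{\gamma\in G_m}e^{ik\theta(\gamma)}\Bigr|.
\]
By \eqref{eq:weyl}, it follows that
\[
D_n\ll\frac1L+\Bigl(\frac2\pi\Bigr)^{\omega(m)}E(m),
\qquad\text{where}\quad
E(m)=\sum_{1\le k\le L}\frac1k\prod_{p\in\Pcal(m)}\frac\pi2c_k(p).
\]
The choice $t_p=\frac\pi2c_k(p)\le2$ is allowed in \eqref{eq:upper}, and
Lemma \ref{lem:cos} then gives
\[
\sum_{m\in\Mcal}E(m)\ll\frac xL(\log L)^{O(1)}.
\]
Thus $E(m)\le L^\epsilon$ with $o(x/L)$ exceptions. Whenever this bound and
\eqref{eq:typical} both hold, we deduce from \eqref{eq:points} that
\[
D_n\ll L^{-\log(\pi/2)+2\epsilon}=|\Gamma_{z_q,n}|^{-C+O(\epsilon)}.
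\]
For each fixed $\epsilon$ we have discarded $o(x/L)=o(|\Ncal_{z_q}(x)|)$ radii.
Letting $\epsilon$ tend to zero sufficiently slowly as $x\to\infty$ completes the
proof. \qed

\begin{thebibliography}{00}

\bibitem{BGS}
J.~Bourgain, A.~Gamburd, P.~Sarnak,
\emph{Affine linear sieve, expanders, and sum-product},
Invent.~Math.~\textbf{179} (2010), 559--644.

\bibitem{CKPS}
S.~Chan, P.~Koymans, C.~Pagano, E.~Sofos,
\emph{Averages of multiplicative functions along equidistributed sequences},
arXiv:2402.08710.

\bibitem{CKLW}
D.~Chatzakos, P.~Kurlberg, S.~Lester, I.~Wigman,
\emph{On the distribution of lattice points on hyperbolic circles},
Algebra \& Number Theory \textbf{15} (2021), 2357--2380.

\bibitem{CF}
G.~Cherubini, A.~Fazzari,
\emph{Hyperbolic angles from Heegner points},
arXiv:2206.08282.

\bibitem{Dias}
D.~Dias,
\emph{The angular distribution of integral ideal numbers with a fixed norm in quadratic extensions},
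arXiv:1404.6271.

\bibitem{EH}
P.~Erd\H{o}s, R.~R.~Hall,
\emph{On the angular distribution of Gaussian integers with fixed norm},
Discrete Math.~\textbf{200} (1999), 87--94.

\bibitem{FI09}
J.~Friedlander, H.~Iwaniec,
\emph{Hyperbolic prime number theorem},
Acta Math.~\textbf{202} (2009), 1--19.

\bibitem{FI10}
J.~Friedlander, H.~Iwaniec,
\emph{Opera de cribro},
AMS Colloquium Publications 57, Providence, RI, 2010.

\bibitem{Hooley}
C.~Hooley,
\emph{On the intervals between numbers that are sums of two squares.~III},
J.~Reine Angew.~Math.~\textbf{267} (1974), 207--218.

\bibitem{Ind}
K.-H.~Indlekofer,
\emph{Scharfe untere Absch\"atzung f\"ur die Anzahlfunktion der B-Zwillinge},
Acta Arith.~\textbf{26} (1974), 207--212.

\bibitem{IK}
H.~Iwaniec, E.~Kowalski,
\emph{Analytic number theory},
AMS Colloquium Publications 53, Providence, RI, 2004.

\bibitem{KK}
I.~K\'atai, I.~K\"ornyei,
\emph{On the distribution of lattice points on circles},
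Ann.~Univ.~Sci.~Budapest.~E\"otv\"os Sect.~Math.~\textbf{19} (1976), 87--91.

\bibitem{Kub}
J.~Kubilius,
\emph{On some problems of the geometry of prime numbers} (Russian),
Mat.~Sbornik N.S.~\textbf{31(73)} (1952), 507--542.

\bibitem{Mont}
H.~L.~Montgomery,
\emph{Ten lectures on the interface between analytic number theory and harmonic analysis},
CBMS Regional Conference Series in Mathematics 84, Providence, RI, 1994.

\bibitem{NT}
M.~Nair, G.~Tenenbaum,
\emph{Short sums of certain arithmetic functions},
Acta Math.~\textbf{180} (1998), 119--144.

\bibitem{NS}
A.~Nevo, P.~Sarnak,
\emph{Prime and almost prime integral points on principal homogeneous spaces},
Acta Math.~\textbf{205} (2010), 361--402; arXiv:0902.0692.

\bibitem{Sed}
A.~Sedunova,
\emph{On the hyperbolic prime number theorem},
arXiv:2609.28200.

\end{thebibliography}
\end{document}
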